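\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Roman{maintheorem}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Omin}{\Oh_{\mathrm{min}}}
\newcommand{\Ontm}{\Oh_{\mathrm{ntm}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\bs}{\backslash}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\diag}{diag}
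\DeclareMathOperator{\Lie}{Lie}

\title{\bf Fourier coefficients of small automorphic representations\\
by abelian Fourier expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Gustafsson, Kleinschmidt and Persson showed that automorphic forms on $SL(3)$
and $SL(4)$ have an expansion indexed by nilpotent orbits, and that in the
minimal and next-to-minimal representations the coefficients are determined by
degenerate Whittaker vectors. We give a short proof, which is the same for every
$SL(n)$ and every orbit. We move a grading of the Lie algebra along a line
segment and integrate over the part of weight at least two. Each step is then an
ordinary Fourier series on a compact abelian group, and its terms are
coefficients of the kind we started with. No case analysis, root exchange or
quasi-Fourier coefficients are needed.
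\end{abstract}

\section{Introduction}

Our subject is the Fourier expansion of an automorphic form $\varphi$ on
$G(\A)$, where $G=SL(n)$ and $\A$ is the ring of adeles of $\Q$. Among the
Fourier coefficients of $\varphi$, the best understood are the Whittaker vectors
\begin{equation}\label{eq:W}
W_m(g)=\int_{N(\Q)\bs N(\A)}\varphi(vg)\,
\overline{\e\Big(\sum_{i=1}^{n-1}m_iv_{i,i+1}\Big)}\,dv,
\qquad m\in\Q^{n-1}.
\end{equation}
Here $N$ is the upper triangular unipotent group and $\e$ is the standard
character of $\Q\bs\A$. The $m_i$ are called charges. A cusp form can be rebuilt
from the $W_m$ with all charges non-zero \cite{PS,Shalika}. Representations of
small Gelfand--Kirillov dimension lie at the other extreme. They have few
non-zero coefficients \cite{GRS}, and they govern instanton corrections in
string theory \cite{GMV}. For them one would like to recover the coefficients
along other unipotent groups from the $W_m$ in which most charges vanish.

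Ginzburg \cite{Ginzburg} attaches to each nilpotent orbit $\Oh$ a family of
Fourier coefficients $F_\Oh$, the \emph{orbit coefficients}. Miller and Sahi
\cite{MS} used nilpotent orbits to show that minimal automorphic forms on $E_6$
and $E_7$ are determined by Whittaker vectors with at most one non-zero charge.
Gustafsson, Kleinschmidt and Persson \cite{GKP} brought the two methods together
and obtained three theorems for $SL(3)$ and $SL(4)$. We shall prove all three,
for arbitrary $n$.

We write $\Oh\le\Oh'$ if $\Oh\subset\overline{\Oh'}$. All that we use about the
orbit $\Oh_\pi$ associated with an automorphic representation $\pi$ is that
\begin{equation}\label{eq:WF}
F_\Oh=0\ \text{ on }\pi\quad\text{unless}\quad\Oh\le\Oh_\pi .
\end{equation}
This holds by definition if $\overline{\Oh_\pi}$ is taken to be the wavefront
set in the sense of \cite{GKP}. If $\Oh_\pi$ is defined locally, it follows from
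the theorems of Matumoto \cite{Matumoto} and M{\oe}glin--Waldspurger \cite{MW},
which are quoted for this purpose in \cite{GKP}. Appendix~\ref{app} contains a
short proof for the usual definition by the annihilator of $\pi$, for which
$\dim\Oh_\pi$ is twice the Gelfand--Kirillov dimension. We call $\pi$
\emph{minimal} if $\Oh_\pi=\Omin$, of Jordan type $(2\,1^{n-2})$, and
\emph{next-to-minimal} if $\Oh_\pi=\Ontm$, of Jordan type $(2^2\,1^{n-4})$.

Below, ``determined by'' means given by a linear formula, independent of
$\varphi$, made of translations, sums and integrals (Definition~\ref{def:det}).

\begin{maintheorem}\label{thm:I}
Every automorphic form on $SL(n,\A)$ has an expansion
$\varphi=\sum_\Oh\mathcal F_\Oh$ over the nilpotent orbits, in which
$\mathcal F_\Oh$ is determined by the orbit coefficients attached to $\Oh$. If
$\varphi\in\pi$, then $\mathcal F_\Oh=0$ unless $\Oh\le\Oh_\pi$.
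\end{maintheorem}

\begin{maintheorem}\label{thm:II}
Let $n\ge3$ and let $\varphi$ lie in a minimal representation. The orbit
coefficients outside $\overline{\Omin}$ vanish. Those attached to $\Omin$ are
determined by the $W_m$ with exactly one non-zero charge. More precisely, each
is a sum of translates of one such $W_m$, and the simple root carrying the
charge may be prescribed.
\end{maintheorem}

\begin{maintheorem}\label{thm:III}
Let $n\ge4$ and let $\varphi$ lie in a next-to-minimal representation. The orbit
coefficients outside $\overline{\Ontm}$ vanish. Those attached to $\Ontm$ are
determined by the $W_m$ charged on exactly two commuting simple roots. Those
attached to $\Omin$ are determined by these together with the $W_m$ that have
exactly one non-zero charge.
\end{maintheorem}

\begin{remark}
The proof in \cite{GKP} treats each group, orbit and pattern of charges by a
separate matrix computation. The case $n\ge5$ was studied in \cite{AGKLP}, using
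root exchange and a vanishing theorem of Gomez, Gourevitch and Sahi \cite{GGS}.
The closest earlier work is the reduction principle of Gourevitch, Gustafsson,
Kleinschmidt, Persson and Sahi \cite{GGKPS1}. It covers all reductive groups,
and is applied to small representations of simply-laced groups in \cite{GGKPS2}.
Our statements, including Proposition~\ref{prop:main}, are thus essentially
known. The contribution of this paper is the proof.
\end{remark}

From \cite{GGS} we take the idea of deforming a grading along a line. In
\cite{GGS,GGS2,GGKPS1} the integration begins just above weight one, while the
character lives in weight two. Root spaces crossing weight one generate
Heisenberg groups and have to be exchanged. Expanding along them also produces
inhomogeneous characters, hence a new class of ``quasi-Fourier coefficients'',
which \cite{GGKPS1} removes by a second algorithm.

We begin the integration at weight two instead. This changes neither the orbit
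coefficients nor the Whittaker vectors, only the integrals between them. A root
space now enters or leaves in an abelian quotient, and the new characters are
again homogeneous. Both complications disappear. What remains is the single
recursion \eqref{eq:step}, which we use twice. The step is analogous to
``descent and recovery'' for Moy--Prasad filtrations in $p$-adic harmonic
analysis \cite{DeBacker}.

The argument is in section~\ref{sec:2}, and the theorems are read off in
section~\ref{sec:3}. Section~\ref{sec:4}, which the proofs do not need, recovers
explicit formulas for $SL(3)$ and $SL(4)$. The computations of local spherical
vectors for $E_6,E_7,E_8$ in \cite{GKP} are a separate matter and are not
discussed here.

\section{Fourier expansions and nilpotent orbits}\label{sec:2}

\subsection{Fourier coefficients of automorphic forms}

Throughout, $\varphi$ may be any smooth function on $G(\Q)\bs G(\A)$. For a
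unipotent group $V$ we give $[V]=V(\Q)\bs V(\A)$ total mass one. Let
$\g=\mathfrak{sl}(n,\Q)$, with matrix units $E_{ij}$. If $S\in\g$ is
diagonalisable over $\Q$, we write $\g^S_r$ for the $r$-eigenspace of $\ad S$
and call $r$ the $S$-weight. The notation $\g^S_{\ge r}$, $\g^S_{>r}$ is used
for sums of eigenspaces. The trace form puts $\g^S_r$ and $\g^S_{-r}$ in duality.

A \emph{pair} $(S,f)$ consists of such an $S$ and an element $f\in\g^S_{-2}$.
Then $f$ is nilpotent, and we denote its complex orbit by $\Oh_f$. Put
\begin{equation}
V_S=\exp\g^S_{\ge2},\qquad \psi_f(v)=\e(\tr(f\log v)),\qquad
F_{S,f}(g)=\int_{[V_S]}\varphi(vg)\overline{\psi_f(v)}\,dv .
\end{equation}
Commutators in $\g^S_{\ge2}$ have weight at least $4$, so $\psi_f$ is a
character. A change of variables gives
\begin{equation}\label{eq:conj}
F_{\gamma^{-1}S\gamma,\,\gamma^{-1}f\gamma}(g)=F_{S,f}(\gamma g),
\qquad\gamma\in G(\Q).
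\end{equation}

Both kinds of coefficient from the introduction are of this form.
\begin{itemize}
\item Let $\rho=\diag(n-1,n-3,\dots,1-n)$ and $f_m=\sum_im_iE_{i+1,i}$. Then
$V_\rho=N$ and $W_m=F_{\rho,f_m}$. We write $\Oh_m$ for the orbit of $f_m$.
\item A pair $(h,f)$ with $f\ne0$ is \emph{neutral} if it extends to an
$\mathfrak{sl}(2)$-triple $(e,h,f)$. The orbit coefficients attached to
$\Oh\neq\{0\}$ are the $F_{h,f}$ with $(h,f)$ neutral and $f\in\Oh$. For $n=3,4$
these are, up to \eqref{eq:conj}, the integrals listed in \cite{GKP}. As there,
the constant term $W_0$ is attached to the trivial orbit.
\end{itemize}

\begin{definition}\label{def:det}
Let $\mathcal C$ be a family of Fourier coefficients, viewed as linear maps
taking $\varphi$ to functions on $G(\A)$. The maps \emph{determined by}
$\mathcal C$ form the smallest class that contains $\mathcal C$ and is closed
under left translation of the argument by $G(\Q)$, absolutely convergent sums,
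and integrals $\Phi\mapsto\int_{[V]}\Phi(vg)\overline{\psi(v)}\,dv$ against
characters of unipotent groups.
\end{definition}

This relation is transitive. When $\varphi$ is restricted to a representation
$\pi$, the members of $\mathcal C$ that vanish on $\pi$ can be omitted. Our only
analytic tool is the following.

\begin{lemma}\label{lem:fourier}
Let $(S,f)$ be a pair and $\mathfrak a\subset\g^S_2$ a subspace, with
annihilator $\mathfrak a^\perp\subset\g^S_{-2}$. Put
$V'=\exp(\mathfrak a\oplus\g^S_{>2})$ and
$\Phi(g)=\int_{[V']}\varphi(vg)\overline{\psi_f(v)}\,dv$. Then
\begin{equation}
\Phi(g)=\sum_{\xi\in\mathfrak a^\perp}F_{S,f+\xi}(g),
\qquad
F_{S,f}(g)=\int_{[V_S]}\Phi(vg)\overline{\psi_f(v)}\,dv .
\end{equation}
The sum converges absolutely and locally uniformly in $g$.
\end{lemma}

\begin{proof}
The group $V'$ is normal in $V_S$, and the quotient is the vector group
$\g^S_2/\mathfrak a$. The function $v\mapsto\Phi(vg)\overline{\psi_f(v)}$ on
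$V_S(\A)$ is left invariant under $V'(\A)$ and $V_S(\Q)$. It is therefore a
smooth function on the compact abelian group $[V_S/V']$, whose characters are
the $\psi_\xi$ with $\xi\in\mathfrak a^\perp$. Integrating in stages, we find
that its Fourier coefficient at $\psi_\xi$ is $F_{S,f+\xi}(g)$. The first
formula is its Fourier series at $v=1$, and the second is its zeroth
coefficient.
\end{proof}

\subsection{Two facts about nilpotent orbits}

We use the standard facts that there are finitely many nilpotent orbits, and
that $\Oh_f$ is a locally closed submanifold of $\g_\C$ with tangent space
$[\g_\C,f]$ at $f$ \cite{CM}.

The zero charges cut $f_m$ into Jordan blocks. Let $h_m$ be the diagonal matrix
equal to $\diag(k-1,k-3,\dots,1-k)$ on each block of size $k$. For $m\ne0$ the
pair $(h_m,f_m)$ is neutral, and the representation theory of $\mathfrak{sl}(2)$
gives
\begin{equation}\label{eq:sl2}
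\g^{h_m}_{<0}\subset[\g,f_m].
\end{equation}

\begin{lemma}\label{lem:jordan}
Every pair $(S,f)$ is $G(\Q)$-conjugate to a pair $(S',f_m)$ with $S'$ diagonal
and with the Jordan blocks in any prescribed order. If $(S,f)$ is neutral, we
can take $S'=h_m$.
\end{lemma}

\begin{proof}
The kernels of the powers of $f$ in $\Q^n$ are $S$-stable, and so are their
images under $f$. For each $k$ choose an $S$-stable complement to
$\ker f^{k-1}+f(\ker f^{k+1})$ in $\ker f^k$, and in it a basis of
$S$-eigenvectors $b$. The chains $b,fb,\dots,f^{k-1}b$ form a Jordan basis
consisting of $S$-eigenvectors. In the neutral case, take the chains from a
decomposition of $\Q^n$ into irreducible $\mathfrak{sl}(2)$-modules. Order the
chains as required and rescale one vector to make the determinant one.
\end{proof}

The second fact is a graded form of the usual transverse slice argument; compare
\cite{GGS2,GGKPS1}.

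\begin{lemma}\label{lem:alt}
Let $(S,f)$ be a pair, with $S$ diagonal, and let $Z\in\g$ be diagonal with
$[Z,f]=0$. Put $\Xi=\g^S_{-2}\cap\g^Z_{>0}$. For each $\xi\in\Xi$, either
\begin{enumerate}
\item[\rm(i)] $f+\xi=\gamma^{-1}f\gamma$ for some $\gamma\in G(\Q)$ commuting
with $S$, or
\item[\rm(ii)] $\Oh_{f+\xi}>\Oh_f$.
\end{enumerate}
If $\Xi\subset[\g,f]$, then {\rm(i)} always holds.
\end{lemma}

\begin{proof}
Suppose $\xi\ne0$, and let $\xi_a$ be its component of lowest $Z$-weight $a>0$.
If $\xi_a=[y,f]$ with $y\in\g$, then by taking components we may assume
$y\in\g^S_0\cap\g^Z_a$. The element $\exp y\in G(\Q)$ commutes with $S$, and
\[
\exp(-y)(f+\xi)\exp(y)=f+(\xi-\xi_a)+(\text{terms in $\Xi$ of $Z$-weight}\ge2a).
\]
This raises the lowest weight of $\xi$. After finitely many such steps either
$\xi=0$, which gives (i), or $\xi_a\notin[\g,f]$.

In the second case, which is impossible if $\Xi\subset[\g,f]$, consider the curve
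\[
\exp(-sZ)(f+\xi)\exp(sZ)=f+e^{-as}\xi_a+o(e^{-as}),\qquad s\to+\infty .
\]
It lies in $\Oh_{f+\xi}$ and tends to $f$, so $\Oh_{f+\xi}\ge\Oh_f$. If the two
orbits were equal, the limiting direction $\xi_a$ would be tangent to $\Oh_f$ at
$f$. It would then lie in $[\g_\C,f]\cap\g=[\g,f]$, a contradiction.
\end{proof}

\subsection{Orbit coefficients and degenerate Whittaker vectors}

We can now compare the coefficient of an arbitrary pair with each of the two
special kinds.

\begin{proposition}\label{prop:main}
Let $(S,f)$ be a pair with $f\ne0$. Then $F_{S,f}$ is determined
\begin{enumerate}
\item[\rm(a)] by a single orbit coefficient attached to $\Oh_f$;
\item[\rm(b)] by the Whittaker vectors $W_m$ with $\Oh_m\ge\Oh_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:jordan} and \eqref{eq:conj} we may assume that $S$ is diagonal
and $f=f_m$. Let $S_0$ be either $h_m$ or $\rho$, and set
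\[
Z=S-S_0,\qquad S_t=S_0+tZ\qquad(t\in\Q,\ 0\le t\le1).
\]
Since $[Z,f]=0$, every $(S_t,f)$ is a pair. Write $V_t$ and $F_t$ for its group
and its coefficient. Each root is an affine function of $t$. Choose
$0=t_0<\dots<t_r=1$ to include every $t$ at which a non-constant one takes the
value $2$. For $t_i<t<t_{i+1}$ we then have
\[
\Lie V_t
=\big(\g^{S_{t_i}}_2\cap\g^Z_{\ge0}\big)\oplus\g^{S_{t_i}}_{>2}
=\big(\g^{S_{t_{i+1}}}_2\cap\g^Z_{\le0}\big)\oplus\g^{S_{t_{i+1}}}_{>2}.
\]
So Lemma~\ref{lem:fourier} applies with $V'=V_t$ at both ends of the interval.
With $\Xi_i=\g^{S_{t_i}}_{-2}\cap\g^Z_{>0}$, it gives
\begin{equation}\label{eq:step}
F_t(g)=\sum_{\xi\in\Xi_i}F_{S_{t_i},\,f+\xi}(g),
\qquad
F_{t_{i+1}}(g)=\int_{[V_{t_{i+1}}]}F_t(vg)\overline{\psi_f(v)}\,dv .
\end{equation}
By Lemma~\ref{lem:alt} and \eqref{eq:conj}, each term of the sum is either a
translate $F_{t_i}(\gamma g)$ or the coefficient of a pair whose orbit is
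strictly larger than $\Oh_f$. After $r$ steps we see that $F_{S,f}=F_1$ is
determined by $F_0$ and by coefficients of pairs with larger orbits.

(a) Take $S_0=h_m$, so that $F_0$ is an orbit coefficient. Since
$h_m=S_{t_i}-t_iZ$ and $t_i\ge0$, all $h_m$-weights on $\Xi_i$ are at most $-2$.
Hence $\Xi_i\subset[\g,f]$ by \eqref{eq:sl2}, and no larger orbits occur.

(b) Take $S_0=\rho$, so that $F_0=W_m$. By descending induction on the orbit,
(b) already holds for the pairs with larger orbits.
\end{proof}

\begin{remark}\label{rem:sums}
If $S_0=\rho$ and $V_S\subset N$, the integrals in \eqref{eq:step} can be
dropped. Indeed, a negative root is less than $2$ at both ends of the segment,
so it never occurs in $V_t$. A positive root is at least $2$ at $t=0$, so it
occurs for $t$ in a closed initial interval. Thus $V_t=V_{t_{i+1}}$ for
$t_i<t<t_{i+1}$, and $F_t=F_{t_{i+1}}$.
\end{remark}

\section{Automorphic forms on \texorpdfstring{$SL(n)$}{SL(n)}}\label{sec:3}

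Let $\varphi\in\pi$. By \eqref{eq:WF} and Proposition~\ref{prop:main}(a),
\begin{equation}\label{eq:van}
F_{S,f}=0\quad\text{unless}\quad\Oh_f\le\Oh_\pi .
\end{equation}
This applies in particular to the $W_m$. By Proposition~\ref{prop:main}(b),
therefore,
\begin{equation}\label{eq:between}
\text{for $f\ne0$, $F_{S,f}$ is determined on $\pi$ by the $W_m$ with
$\Oh_f\le\Oh_m\le\Oh_\pi$.}
\end{equation}

\subsection{Expansion in nilpotent orbits and Theorem~\ref{thm:I}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:I}}]
The groups $V_{\rho/k}$, $1\le k\le n$, form the lower central series of $N$.
In particular $F_{\rho,0}=W_0$ and $F_{\rho/n,0}=\varphi$.
Lemma~\ref{lem:fourier} with $\mathfrak a=0$ gives
$F_{\rho/(k+1),0}=\sum_fF_{\rho/k,f}$, where $f$ runs over $\g^\rho_{-2k}$.
Adding these identities for $1\le k<n$ and grouping the terms by orbit, we obtain
\begin{equation}
\varphi=W_0+\sum_{\Oh\ne\{0\}}\mathcal F_\Oh,
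\qquad
\mathcal F_\Oh=\sum_{k=1}^{n-1}\ \sum_{f\in\Oh\cap\g^\rho_{-2k}}F_{\rho/k,f}.
\end{equation}
Put $\mathcal F_{\{0\}}=W_0$. The two assertions are now
Proposition~\ref{prop:main}(a) and \eqref{eq:van}.
\end{proof}

\subsection{The minimal representation and Theorem~\ref{thm:II}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:II}}]
The vanishing is \eqref{eq:WF}. We have $\Oh_m=\Omin$ exactly when one charge is
non-zero, so \eqref{eq:between} gives the second assertion.

For the last one, fix a simple root $\alpha$. By Lemma~\ref{lem:jordan}, any
coefficient attached to $\Omin$ is a translate of some $F_{h_m,f_m}$ with $m$
supported on $\alpha$. Here $V_{h_m}$ is the root group of $\alpha$, which lies
in $N$. Apply \eqref{eq:step} with $S_0=\rho$. There are no integrals by
Remark~\ref{rem:sums}, and the terms with larger orbits vanish by
\eqref{eq:van}. An iterated sum of translates of $W_m$ remains.
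\end{proof}

\subsection{The next-to-minimal representation and Theorem~\ref{thm:III}}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:III}}]
The vanishing is again \eqref{eq:WF}. The closure of $\Ontm$ consists of the
matrices of square zero and rank at most two, so its non-zero orbits are $\Omin$
and $\Ontm$. We have $\Oh_m=\Ontm$ exactly when two charges are non-zero and
they are not adjacent. Apply \eqref{eq:between} with $\Oh_f=\Ontm$ and with
$\Oh_f=\Omin$.
\end{proof}

\begin{remark}
Let $P=LU$ be a standard parabolic subgroup. Choose $S$ diagonal, with value $0$
on the simple roots of $L$ and $2$ on the others. Then $V_S=U$, and every
character of $[U]$ is some $\psi_f$. So Proposition~\ref{prop:main} and
\eqref{eq:between} also cover all parabolic Fourier coefficients with
non-trivial character.
\end{remark}

\section{Explicit formulas for \texorpdfstring{$SL(3)$ and $SL(4)$}{SL(3) and SL(4)}}
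\label{sec:4}

We now write out \eqref{eq:step} on the segment from $\rho$ to $h_m$. By
Lemma~\ref{lem:jordan}, every coefficient attached to $\Omin$ or $\Ontm$ is a
translate of one of the three in Table~\ref{tab}. The charges $p,q$ are
non-zero, all sums run over $\Q$ and are read as iterated sums, and
$x_{ij}(a)=1+aE_{ij}$.

\begin{table}[ht]
\centering
\small
\begin{tabular}{llll}
\toprule
$G$ & $f$ & diagonal of $S_t$ & $t_i$: basis of $\Xi_i$\\
\midrule
$SL(3)$ & $pE_{21}$ & $(2-t,\,-t,\,2t-2)$ &
$0$: $E_{32}$;\quad $\frac23$: $E_{31}$\\[3pt]
$SL(4)$ & $pE_{21}$ & $(3-2t,\,1-2t,\,t-1,\,3t-3)$ &
$0$: $E_{32},E_{43}$;\quad $\frac25$: $E_{42}$;\quad
$\frac23$: $E_{31}$;\quad $\frac45$: $E_{41}$\\[3pt]
$SL(4)$ & $pE_{21}+qE_{43}$ & $(3-2t,\,1-2t,\,2t-1,\,2t-3)$ &
$0$: $E_{32}$;\quad $\frac12$: $E_{31},E_{42}$\\
\bottomrule
\end{tabular}
\caption{The segments from $\rho$ to $h_m$.}\label{tab}
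\end{table}

Let $\varphi$ be minimal or next-to-minimal. By \eqref{eq:van} we may discard
every term with $(f+\xi)^2\ne0$.

\paragraph{The minimal orbit.}
In the first two rows, the terms along $E_{j1}$ are translates, because
$x_{j2}(a)^{-1}fx_{j2}(a)=f-apE_{j1}$. A non-zero component along $E_{32}$ or
$E_{42}$ makes the square non-zero. Hence
\begin{align}
SL(3):\qquad F_{\Omin}(g)&=\sum_aW_{(p,0)}\big(x_{32}(a)g\big),\\
SL(4):\qquad F_{\Omin}(g)&=\sum_b\sum_a\sum_k
W_{(p,0,k)}\big(x_{32}(a)x_{42}(b)g\big).
\end{align}
In a minimal representation only $k=0$ contributes.

\paragraph{The next-to-minimal orbit.}
In the third row, $(f+bE_{31}+cE_{42})^2=(bq+cp)E_{41}$. The elements of square
zero are therefore $f-apE_{31}+aqE_{42}=x_{32}(a)^{-1}fx_{32}(a)$. At $t=0$ only
$\xi=0$ survives. Hence
\begin{equation}
F_t(g)=\sum_aW_{(p,0,q)}\big(x_{32}(a)g\big),\qquad\tfrac12<t<1 .
\end{equation}
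For these $t$ the group $V_t$ has the entries $12$, $14$ and $34$. Up to a Weyl
element, $F_t$ is thus the ``partially summed'' coefficient of \cite{GKP}. At
$t=1$ the entry $32$ is added, and the integral in \eqref{eq:step} unfolds to
\begin{equation}
F_{\Ontm}(g)=\int_\A W_{(p,0,q)}\big(x_{32}(u)g\big)\,du .
\end{equation}

\appendix
\section{Vanishing outside the annihilator variety}\label{app}

Let $I\subset\mathcal U(\g_\C)$ be the annihilator of $\pi$, acting by right
differentiation at the real place. The trace form turns the symbols of elements
of $I$ into polynomials on $\g_\C$. In the definition of $\Oh_\pi$ by the
annihilator, their common zero set is $\overline{\Oh_\pi}$. Property
\eqref{eq:WF} is then contained in the following form of Matumoto's theorem
\cite{Matumoto}. The proof is the standard argument with the Kazhdan filtration.

\begin{proposition}
Let $(S,f)$ be a pair. If some $u\in I$ has a symbol $\sigma$ with
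$\sigma(f)\ne0$, then $F_{S,f}=0$ on $\pi$.
\end{proposition}

\begin{proof}
The ideal $I$ is stable under $G(\R)$, so it kills every right translate of
$\varphi\in\pi$. It therefore suffices to show that $\ell(\varphi)=F_{S,f}(1)$
vanishes whenever $I\varphi=0$. Differentiating the equivariance of $\ell$
gives, for every smooth $\varphi'$ on $G(\Q)\bs G(\A)$,
\begin{equation}\label{eq:equiv}
\ell(X\varphi')=c\,\tr(fX)\,\ell(\varphi'),\qquad X\in\g^S_{\ge2},
\end{equation}
where $c=\pm2\pi i$ is fixed by the real component of $\e$.

Let $d$ be the degree of $u$. Since $I$ is $\ad S$-stable, we may take $u$ to be
an eigenvector of $\ad S$. Only vectors of weight $2$ pair non-trivially with
$f$, so $\sigma(f)\ne0$ forces the weight of $u$ to be $2d$. Expand $u$ in
Poincar\'e--Birkhoff--Witt monomials in a basis of weight vectors, with weights
decreasing from left to right. Each monomial has length at most $d$ and weight
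$2d$. So it either begins with a factor of weight greater than $2$, or consists
of $d$ factors of weight $2$. Monomials of the first kind contribute neither to
$\sigma(f)$ nor, by \eqref{eq:equiv}, to $\ell(u\varphi)$. Applying
\eqref{eq:equiv} $d$ times to the others gives
$0=\ell(u\varphi)=c^d\sigma(f)\,\ell(\varphi)$.
\end{proof}

\end{document}
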